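\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\KL}{KL}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[A trace formula for relative equilibrium states]{A trace formula for relative
equilibrium states over an arbitrary ergodic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a factor map from a shift of finite type to a sofic shift, an ergodic measure on the
factor, and a H\"older potential. Antonioli, Hong and Quas showed that if the shift is irreducible
and the measure has full support, then the dimension of the leading Oseledets space of a cocycle of
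transfer operators counts the ergodic relative equilibrium states with multiplicity. We remove
both hypotheses, and strengthen the count to a trace formula that recovers the states and their
multiplicities from the leading Oseledets projection.

We show that no weaker modulus of continuity suffices for this, and we give a substitute
that counts the states of every Bowen potential by means of Lyapunov exponents. As a by-product,
we answer a question of Yoo on the Bernoulli property.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset A^\Z$ be a shift of finite type, not necessarily irreducible, and let $\pi$ be a factor map
from $X$ onto a sofic shift $Z\subset B^\Z$. Fix an ergodic invariant probability measure $\nu$ on $Z$.
A \emph{lift} of $\nu$ is an invariant measure $\mu$ on $X$ with $\pi_*\mu=\nu$, and we write
$\mu=\int\mu_z\,d\nu(z)$ for its disintegration. Given a continuous potential $\phi$ on the
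one-sided shift $X^+$, put
$$
\FF(\mu)=h(\mu)-h(\nu)+\int\phi\,d\mu .
$$
The maximum $r$ of $\FF$ over all lifts is the \emph{relative pressure}, and the lifts attaining it are the
\emph{relative equilibrium states}. We denote the set of ergodic ones by $\EE$.

Petersen, Quas and Shin \cite{PQS} proved that $\EE$ is finite when $\phi=0$. Allahbakhshi and Quas
\cite{AQ} divided each fibre $\pi^{-1}z$ into finitely many \emph{transition classes} and bounded $|\EE|$
by the number of classes. This bound was extended to regular potentials in \cite{AAY}. Yoo
\cite{YooMult} observed that one measure can occupy several classes, and introduced multiplicities to
account for this. In that spirit, we define the \emph{multiplicity} $m(\mu)$ of $\mu\in\EE$ to be the number
of transition classes of positive $\mu_z$-measure. This number will be seen to be almost surely constant. We set
$$
M=\sum_{\mu\in\EE}m(\mu).
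$$

After composing $\pi$ with a power of the shift $\sigma$, which does not change the lifts, we may suppose that
$\pi$ is \emph{forward-looking}: $\pi(x)_0$ is a function of $x_0,x_1,\ldots$. For $j\in B$, define
$$
\LL_jf(x)=\sum_{\{a\in A\colon ax\in X^+,\ \pi(ax)_0=j\}}e^{\phi(ax)}f(ax),
$$
and for $z\in Z$ let $\LL_z=\LL_{z_0}$ and $\LL_z^{(n)}=\LL_{z_{n-1}}\cdots\LL_{z_0}$. For $0<\beta<1$, let
$C^\beta(X^+)$ be the space of Lipschitz functions for the metric
$d_\beta(x,x')=\beta^{\min\{n\colon x_n\ne x'_n\}}$. Its norm is $\|f\|=\max(\|f\|_\infty,|f|_\beta)$, where
$|f|_\beta$ is the Lipschitz constant. When the cocycle is quasi-compact on this space, the multiplicative ergodic
theorem gives, for almost every $z$, a finite-dimensional space $E(z)$ that grows at the top rate and a closed
complement that grows strictly more slowly. We write $\Pi_z$ for the projection onto $E(z)$ along this
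complement, and $D_f$ for the operator of multiplication by $f$.

Antonioli, Hong and Quas \cite{AHQ} proved that if $\phi\in C^\beta(X^+)$, $X$ is irreducible and $\nu$ is fully
supported, then the top exponent is $r$ and $\dim E(z)=M$. Under their hypotheses the transition
classes do not interact, and their proof treats the cocycle as a sum of one cocycle for each class. This
description is not available in general: classes can feed into one another, the cocycle can have Jordan blocks, and $\dim E(z)$ can exceed
the class degree of $\pi$. Our main theorem needs neither hypothesis, and it identifies the measures as well as their number.

\begin{thm}\label{thm:main}
Let $\pi$ be a forward-looking factor map from any shift of finite type $X$ onto $Z$, let $\nu$ be any ergodic
measure on $Z$, and let $\phi\in C^\beta(X^+)$. Then the cocycle $(\LL_z^{(n)})$ is quasi-compact on
$C^\beta(X^+)$ and its top Lyapunov exponent is $r$. For $\nu$-a.e.\ $z$,
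\begin{equation}\label{eq:trace}
\tr(\Pi_zD_f)=\sum_{\mu\in\EE}m(\mu)\int f\,d\mu_z\qquad\text{for all }f\in C^\beta(X^+).
\end{equation}
In particular, $\dim E(z)=\sum_{\mu\in\EE}m(\mu)$.
\end{thm}

Thus $f\mapsto\int\tr(\Pi_zD_f)\,d\nu(z)$ is a finite invariant measure. Its ergodic components are exactly the elements of $\EE$,
and their weights are the multiplicities. Formula \eqref{eq:trace} goes beyond \cite{AHQ} even under the hypotheses of that paper.

The remaining assumptions are needed. If $X$ is a subshift for which the $\LL_j$ preserve continuity,
then each $\mathbf 1_{\sigma[a]}=\sum_j\LL_j(e^{-\phi}\mathbf 1_{[a]})$ is continuous, which forces $X$ to be of finite type.
As for regularity, let $\var_n\phi$ be the largest oscillation of $\phi$ on a cylinder of length $n$. The next
statement shows that a bound on $\var_n\phi$ that is not exponential never suffices, whatever function space is used.

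\begin{prop}\label{prop:sharp}
Let $(\epsilon_n)_{n\ge1}$ be positive and non-increasing, with $\limsup\frac1n\log\epsilon_n=0$. Let $X$ be the full
$2$-shift and $Z$ a point. There is a potential with summable variations, $\var_n\phi\le\epsilon_n$ and $M=1$,
such that the following holds. In any $\LL$-invariant Banach space that embeds continuously in $C(X^+)$ and contains the
locally constant functions, every subspace of codimension one contains an $f$ with
$\limsup\frac1n\log\|\LL^nf\|\ge r$.
\end{prop}

Nevertheless, Lyapunov exponents determine $M$ well beyond the H\"older class. Write
$S_n\phi=\sum_{i<n}\phi\circ\sigma^i$. A continuous potential is \emph{Bowen} if $V:=\sup_n\var_n(S_n\phi)<\infty$; potentials with
summable variations are Bowen. Recode so that $X$ is one-step and $\pi$ is given by a symbol map
$\rho\colon A\to B$. On $C((X^+)^k)$ define
$$
\LL_j^{[k]}F(x^1,\ldots,x^k)=\sum e^{\phi(a_1x^1)+\cdots+\phi(a_kx^k)}F(a_1x^1,\ldots,a_kx^k),
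$$
where the sum is over $k$-tuples of \emph{distinct} symbols $a_i\in\rho^{-1}(j)$ with $a_ix^i\in X^+$. Let
$\Lambda_k\in[-\infty,\infty)$ be the top Lyapunov exponent over $\nu$ of the cocycle generated by these operators.

\begin{thm}\label{thm:bowen}
Let $X$ be any one-step shift of finite type, $\pi$ a one-block factor map, $\nu$ any ergodic measure on $Z$ and $\phi$ a
Bowen potential. Then $\Lambda_k=kr$ for $1\le k\le M$, and $\Lambda_k<kr$ for $k>M$.
\end{thm}

For locally constant potentials, the two theorems combine to give a lower bound on the spectral gap.
After recoding, such a potential depends only on $x_0$. The $\LL_j$ then act by matrices on the space $\mathsf{LC}$ of functions of $x_0$.

\begin{cor}\label{cor:lc}
In the setting of Theorem \ref{thm:bowen}, suppose that $\phi$ depends only on $x_0$. Then $E(z)\subset\mathsf{LC}$ for
a.e.\ $z$. The exponents $\chi_1\ge\cdots\ge\chi_{|A|}$ of the matrix cocycle satisfy $\chi_1=\cdots=\chi_M=r$ and, if $M<|A|$,
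$$
r-\chi_{M+1}\ge(M+1)r-\Lambda_{M+1}>0 .
$$
\end{cor}

The proof also yields the isomorphism type of the states. Yoo \cite{YooFactor} showed that for irreducible $X$ there is a unique
relative equilibrium state over a H\"older equilibrium state, and asked (for $\phi=0$) whether it is Bernoulli.
It is, provided that $X$ is mixing, a condition that is clearly necessary.

\begin{cor}\label{cor:bern}
In the setting of Theorem \ref{thm:main}, each $\mu\in\EE$ is isomorphic to the product of an $m(\mu)$-point
extension of $(Z,\nu)$ with a (possibly trivial) Bernoulli shift. If $X$ is mixing and $\nu$ is the equilibrium state of a H\"older
function on $Z$, then $\mu$ is Bernoulli.
\end{cor}

\section{An Example}

The following example shows what changes when $\nu$ is not fully supported. Take a graph with two vertices, $1$ and $2$, that
has $(A_j)_{ts}$ edges labelled $j$ from $s$ to $t$, where
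$$
A_0=\begin{pmatrix}2&0\\1&1\end{pmatrix},\qquad
A_1=\begin{pmatrix}1&0\\1&2\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
$$
Let $X$ be the edge shift, let $\pi\colon X\to\{0,1,2\}^\Z$ read off the labels, and let $\phi=0$. The shift $X$ is mixing. Any two paths
with the same labels can be spliced at an occurrence of the label $2$, so $\pi$ has class degree one. By \cite{AHQ}, the top exponent is
therefore simple over every fully supported ergodic measure.

Now let $\nu$ be the Bernoulli measure that gives the labels $0$, $1$, $2$ the probabilities $q$, $1-q$, $0$, with $0<q<1$.
A typical fibre has two transition classes: the paths that never leave vertex $1$, and those that end up at vertex $2$.
One can pass from the first class to the second at any time. By recurrence, an ergodic lift stays at a single vertex $s$, and the best
such lift, $\mu^s$, chooses among the available loops independently and uniformly. We have $\FF(\mu^1)=q\log2$ and
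$\FF(\mu^2)=(1-q)\log2$.

The operator $\LL_j$ maps $\mathsf{LC}$ into the two-dimensional space of functions of the initial vertex, and acts there by $A_j$.
By Corollary \ref{cor:lc}, this space contains $E(z)$. Since $A_0$ and $A_1$ are triangular, the restriction of $\Pi_z$ to it has the form
$$
\begin{pmatrix}1&0\\ {*}&0\end{pmatrix}\text{ if }q>\tfrac12,\qquad
\begin{pmatrix}1&0\\0&1\end{pmatrix}\text{ if }q=\tfrac12,\qquad
\begin{pmatrix}0&0\\ {*}&1\end{pmatrix}\text{ if }q<\tfrac12 .
$$
For a function $f$ of the initial vertex, $\tr(\Pi_zD_f)$ is respectively $f(1)$, $f(1)+f(2)$ and $f(2)$, in agreement with \eqref{eq:trace}.
At $q=\frac12$, the multiplicity of the top exponent exceeds the class degree. Finally, over the periodic orbit $(01)^\infty$ the
cocycle is governed by $A_1A_0=\left(\begin{smallmatrix}2&0\\4&2\end{smallmatrix}\right)$, which is not diagonalizable. Thus $E(z)$ need not split into
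one line for each class.

\section{Background}

We fix notation here and state the results that we quote. Passing to a higher block presentation is a bi-Lipschitz conjugacy of
$X^+$. It intertwines the operators $\LL_j$ and $D_f$, and preserves transition classes and the Bowen condition. We therefore assume
from now on that $X$ is one-step, that every symbol of $A$ occurs in $X$, and that $\pi$ is given by $\rho\colon A\to B$.
For a word $w$ in the language $\mathsf L(X)$, let $\phi(w)$ be the maximum of $S_{|w|}\phi$ on the cylinder $[w]$. If $\phi$ is Bowen and $uw\in\mathsf L(X)$, then
\begin{equation}\label{eq:add}
\phi(u)+\phi(w)-V\le\phi(uw)\le\phi(u)+\phi(w).
\end{equation}

For $x,x'\in\pi^{-1}z$, write $x\to x'$ if for every $n$ some point of $\pi^{-1}z$ agrees with $x$ on $(-\infty,n]$ and with
$x'$ from some time on. The \emph{transition classes} \cite{AQ} are the classes of the relation ``$x\to x'$ and $x'\to x$''.
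Suppose that $X$ is irreducible and $\nu$ is fully supported. Then the number of classes in a typical fibre is the \emph{class degree} of $\pi$,
and points in different classes never carry the same symbol at the same time \cite{AHJ}. In this case Yoo \cite{YooFactor} factors $\pi$ as
$\pi_2\circ\pi_1$, where $\pi_1$ has class degree one and the points of a typical fibre of $\pi_2$ correspond to the transition classes.
Our $m(\mu)$ is then the multiplicity of $(\pi_1)_*\mu$ under $\pi_2$, which is the quantity used in \cite{AHQ}.

Let $(Y,\eta,\sigma)$ be an invertible ergodic system of finite entropy, and let $\mu$ be an invariant measure on $Y\times X$ with
marginal $\eta$ and fibre measures $\mu_y$. The entropies $H_{\mu_y}(x_0^{n-1})$ form a subadditive sequence. By Kingman's theorem
and the Abramov--Rokhlin formula, $\frac1nH_{\mu_y}(x_0^{n-1})\to h(\mu)-h(\eta)$ almost everywhere and in $L^1$.

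\begin{thm}[Ledrappier and Walters \cite{LW}]\label{thm:LW}
Let $\bar p_n(z)=\sum e^{\phi(w)}$, where the sum is over the distinct words $w=x_0^{n-1}$ with $x\in\pi^{-1}z$. Then
$\limsup\frac1n\log\bar p_n(z)=r$ for $\nu$-a.e.\ $z$.
\end{thm}

For an operator $T$, let $\|T\|_{\rm ic}$ be the infimum of the radii for which finitely many balls cover the image of the unit ball.
A map on $Z$ is \emph{$\nu$-continuous} if it is continuous on compact sets of measure arbitrarily close to $1$.

\begin{thm}[Froyland, Lloyd and Quas \cite{FLQ}]\label{thm:MET}
Let $z\mapsto\LL_z$ be a norm-continuous family of operators on a Banach space. Suppose that the cocycle is
\emph{quasi-compact}, meaning that almost everywhere
$$
\lim\tfrac1n\log\|\LL_z^{(n)}\|_{\rm ic}<\lambda_1:=\lim\tfrac1n\log\|\LL_z^{(n)}\|.
$$
Then there are $\lambda'<\lambda_1$ and a $\nu$-continuous family of projections $\Pi_z$, with ranges $E(z)$ of constant finite
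dimension, such that for a.e.\ $z$ we have $\Pi_{\sigma z}\LL_z=\LL_z\Pi_z$, $\LL_zE(z)=E(\sigma z)$, and
$$
\limsup\tfrac1n\log\|\LL_z^{(n)}(I-\Pi_z)\|<\lambda',\qquad
\lim\tfrac1n\log\inf_{f\in E(z),\,\|f\|=1}\|\LL_z^{(n)}f\|=\lambda_1 .
$$
\end{thm}

The growth rates in \cite{FLQ} are stated for individual vectors. The uniform versions above follow from the Banach--Steinhaus theorem, and
from Oseledets' theorem applied to the restriction of the cocycle to $E$.

Let $\CC$ be a closed convex cone with $\CC\cap(-\CC)=\{0\}$, and write $g\preceq f$ if $f-g\in\CC$. The Hilbert distance between non-zero
elements of $\CC$ is $\Theta(f,g)=\inf\{\log(s/t)\colon tg\preceq f\preceq sg,\ s,t>0\}$.

\begin{thm}[Birkhoff \cite{Birkhoff}]\label{thm:Birk}
A linear map that sends the non-zero elements of one such cone to non-zero elements of another does not increase $\Theta$. If the image has diameter at most
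$\Delta<\infty$, the map contracts $\Theta$ by the factor $\tanh(\Delta/4)$.
\end{thm}

The last result, used only for Corollary \ref{cor:bern}, is the relative very weak Bernoulli criterion, written for $\sigma^{-1}$.

\begin{thm}[Thouvenot \cite{Th1,Th2}; see also \cite{Rahe}]\label{thm:Th}
Let $(Y,\eta)$ have a finite generator, and let $\mu$ be an ergodic measure on $Y\times X$ with marginal $\eta$. Suppose that the $\bar d$-distance
between the law of $x_0^{n-1}$ given $y$ and its law given $(y,x_n^\infty)$ tends to $0$ in $L^1(\mu)$. Then $(Y\times X,\mu)$
is isomorphic to the product of $(Y,\eta)$ with a Bernoulli shift.
\end{thm}

\section{Proofs}

The plan is as follows. We first put the fibres into a Frobenius normal form, which consists of primitive components, one for each transition class,
and transient pieces between them. We then show that a component carries at most one equilibrium state of a Bowen potential, and that
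for H\"older potentials this state is given by a Ruelle--Perron--Frobenius theorem. The cocycle is block triangular in the normal form, and we
prove that $\Pi_z$ is block triangular too. Only diagonal blocks contribute to a trace, so \eqref{eq:trace} can be computed without any control of the
interaction between classes. Theorem \ref{thm:bowen} comes from applying the uniqueness statement to pairs of points in one component.

The components below are related to the sets of symbols belonging to a class in \cite{AQ}, and to the classification of states of
Markov chains in stationary environments \cite{Nawrotzki}. For Lyapunov exponents of block triangular products of matrices, see \cite{FK,Hennion}.

For $z\in Z$, form a directed graph on $\Z\times A$, with an edge from $(n,a)$ to $(n+1,b)$ whenever $\rho(a)=z_n$ and $ab\in\mathsf L(X)$.
Its bi-infinite paths are the points of $\pi^{-1}z$. For a set $U$ of vertices, write $U_n=\{a\colon(n,a)\in U\}$. We call $U$ \emph{closed} if no edge leaves it.

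\begin{lem}\label{lem:normal}
For a.e.\ $z$ there is a non-empty finite family of disjoint non-empty sets of vertices, called \emph{components}, and a finite family $\mathcal W(z)$ of closed sets. Both
depend measurably and equivariantly on $z$, and they have the following properties.
\begin{enumerate}
\item[(a)] Each component is a union of bi-infinite paths.
\item[(b)] There are $N\ge1$ and $\Gamma\subset Z$ with $\nu(\Gamma)>0$ such that, for $z\in\Gamma$, every path from time $0$ to time $N$ meets a
component, and in each component $K$ every vertex at time $0$ is joined to every vertex at time $N$ by a path in $K$.
\item[(c)] $\mathcal W(z)$ contains an increasing chain from $\emptyset$ to $\Z\times A$ whose successive differences, called \emph{blocks}, include all the components.
\end{enumerate}
\end{lem}

\begin{proof}
Call $U$ \emph{stable} if, for every $n$, the set $U_{n+1}$ consists exactly of the successors of the vertices of $U$ at time $n$. Unions of stable sets are stable.
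Two stable sets that agree at one time agree at all later times. Hence distinct stable sets differ at all sufficiently negative times, and there are at most $2^{|A|}$ stable sets.

Let $s(z)$ be the number of distinct sections $U_0$ of stable sets. This function is measurable: by K\"onig's lemma, a set is such a section exactly when, for each $k$,
it is the set of symbols reached at time $0$ from some set of vertices at time $-k$. Since $s(\sigma z)\le s(z)$, the function $s$ is almost everywhere constant.
For a.e.\ $z$, it follows that a stable set is determined by any one of its sections. Applying this to $U\cup U'$ and $U'$ gives, for stable sets,
\begin{equation}\label{eq:section}
U_n\subset U'_n\text{ for some }n\quad\Longrightarrow\quad U\subset U'.
\end{equation}

Let $U^-$ be the union of the proper stable subsets of a stable set $U$, and call $U$ \emph{irreducible} if $U^-\ne U$. In that case $U\setminus U^-$ has vertices
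at every time, by \eqref{eq:section}. Each of them has a predecessor in $U$, which cannot lie in the closed set $U^-$. So $U\setminus U^-$ contains
a bi-infinite path, by K\"onig's lemma. Let $K(U)$ be the union of all such paths. These sets are the components, and (a) holds. Moreover,
\begin{equation}\label{eq:convex}
\text{a path that starts in $U$ and ends in $K(U)$ lies in $K(U)$,}
\end{equation}
because it stays in $U\setminus U^-$ and can be extended there in both directions.

Let $x$ be a left-infinite path ending at time $0$, and let $U(x)$ be the set of vertices that can be reached from vertices of $x$, including those vertices themselves.
This set is stable. Each of its finitely many proper stable subsets contains only finitely many vertices of $x$, so $U(x)$ is irreducible. In particular, components exist.
The set of symbols reached at time $0$ from $(m,x_m)$ increases as $m\to-\infty$, so it equals $U(x)_0$ for all sufficiently negative $m$.
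By \eqref{eq:convex}, these vertices of $x$ lie in $K(U(x))$. Also, if $x$ lies in $K(U)$, then $U(x)$ is contained in $U$ but not in $U^-$, so $U(x)=U$.

We claim that for all large $N$, depending on $z$, every path from time $-N$ to time $0$ meets a component, and for each irreducible $U$, every vertex of $K(U)$ at time $-N$ reaches all of $U_0$.
Otherwise a limit of counterexamples would be a left-infinite path that either avoids all components, or lies in some $K(U)$ and has no vertex that reaches all of $U_0$.
Both contradict the previous paragraph. Fix $N$ for which these two properties hold with positive probability, and let $\Gamma$ be the set of $z$ for which they hold on the interval $[0,N]$.
Then (b) follows from \eqref{eq:convex}.

Suppose that $K(U)$ meets a stable set $U'$. Follow a path in $K(U)$ from a common vertex to a time $t$ with $\sigma^tz\in\Gamma$. This shows that $U_{t+N}\subset U'_{t+N}$, and so
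$U\subset U'$ by \eqref{eq:section}. In particular, the components are disjoint. List the irreducible sets as $U^1,\ldots,U^c$ in such a way that $U^i\subset U^j$ implies $i\le j$.
Put $W^0=\emptyset$ and $W^i=U^1\cup\cdots\cup U^i$. Then $K(U^i)$ is disjoint from $W^{i-1}$, and $W^i\setminus K(U^i)$ is closed by \eqref{eq:convex}. The chain in (c) is
$$
\emptyset\subset W^1\setminus K(U^1)\subset W^1\subset\cdots\subset W^c\setminus K(U^c)\subset W^c\subset\Z\times A .
$$
Let $\mathcal W(z)$ consist of the members of these chains, for all admissible listings. The constructions commute with the shift. They are measurable, since they involve only countably many
operations on the stable sets, and these are indexed by their sections at time $0$.
\end{proof}

\begin{lem}\label{lem:classes}
For a.e.\ $z$, every $x\in\pi^{-1}z$ lies in a single component from some time on, and two points are in the same transition class exactly when these components coincide.
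Every lift of $\nu$ is carried by points that lie in a single component at all times.
\end{lem}

\begin{proof}
A path can move through the blocks in only one direction, so it eventually stays in one block. This block is a component, by Lemma \ref{lem:normal}(b) and the recurrence of $z$ to $\Gamma$.
The same facts show that points with the same eventual component satisfy $x\to x'$ and $x'\to x$. Conversely, these two relations give paths in both directions
between the eventual components, which must then be the same block. Finally, the events ``$x_n^\infty$ lies in one component'' increase with $n$ to a set of full measure, and they are shifts of
one another. So they all have full measure.
\end{proof}

Let $Y$ be the set of pairs $(z,K)$ with $K$ a component over $z$. We regard it as a subset of $Z\times2^A$ by means of $K\mapsto K_0$. The shift acts on $Y$ and preserves the integral over $\nu$ of the counting
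measures on the fibres. An invariant subset meets almost every fibre in the same number of points. So $Y$ splits into finitely many ergodic pieces $Y_i$, where $Y_i$ has $m_i$ points in almost every
fibre. Let $\nu_i$ be the normalized measure on $Y_i$. Then $h(\nu_i)=h(\nu)$. By Lemma \ref{lem:classes}, the map $\bar\pi$ that sends $x$ to $\pi(x)$ together with the
component of $x$ is defined almost everywhere for each lift. It sends each ergodic lift to one of the $\nu_i$.

Next we compute the top exponent. Let $p_n(z)=\sum e^{\phi(w)}$, summed over all $w\in\mathsf L(X)$ with $\rho(w)=z_0^{n-1}$. For the comparison of $p_n$ with $\bar p_n$, see also \cite{PS}.

\begin{lem}\label{lem:top}
If $\phi$ is Bowen, then $\frac1n\log p_n(z)\to r$ a.e., and $r$ is the top exponent on $C(X^+)$. If $\phi\in C^\beta(X^+)$, then the
cocycle is quasi-compact on $C^\beta(X^+)$, with top exponent $r$.
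\end{lem}

\begin{proof}
The limit exists by Kingman's theorem. Let $s$ and $t$ be the first and last visits of $z$ to $\Gamma$ in $[0,n-N-1]$. Then $s=O(1)$ and $n-t=o(n)$. A word counted by $p_n(z)$
meets a component during $[s,s+N]$, and again during $[t,t+N]$. By Lemma \ref{lem:normal}(a), it agrees on $[s+N,t]$ with a point of $\pi^{-1}z$. With \eqref{eq:add}, this gives
$\bar p_n\le p_n\le e^{o(n)}\bar p_n$, so the limit is $r$ by Theorem \ref{thm:LW}. The norm of $\LL_z^{(n)}$ on $C(X^+)$ is $\|\LL_z^{(n)}\mathbf 1\|_\infty$, which lies between
$e^{-V}|A|^{-1}p_n(z)$ and $p_n(z)$.

Now let $\phi\in C^\beta(X^+)$. If $x_0=x'_0$, the same words $w$ can precede $x$ and $x'$, and $|S_n\phi(wx)-S_n\phi(wx')|\le|\phi|_\beta d_\beta(x,x')/(1-\beta)$.
If $x_0\ne x_0'$, then $d_\beta(x,x')=1$. Hence
$$
\|\LL_z^{(n)}f\|\le Cp_n(z)\big(\beta^n|f|_\beta+\|f\|_\infty\big),
$$
and the top exponent is again $r$. Let $R_n$ be the finite rank operator that replaces $f$, on each cylinder of length $n$, by its value at a chosen point of that cylinder.
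Then $\|f-R_nf\|_\infty\le\beta^n|f|_\beta$ and $|f-R_nf|_\beta\le2|f|_\beta$, so
\begin{equation}\label{eq:ic}
\|\LL_z^{(n)}(I-R_n)\|\le3C\beta^np_n(z).
\end{equation}
Thus $\|\LL_z^{(n)}\|_{\rm ic}$ grows at rate at most $r+\log\beta$.
\end{proof}

We state the uniqueness lemma in a form that also applies to products. Let $(Y,\eta,\sigma)$ be an invertible ergodic system of finite entropy, and let $y\mapsto K_0(y)$ be a measurable family of
non-empty subsets of $A$. Put $K_n(y)=K_0(\sigma^ny)$ and $X_y=\{x\in X\colon x_n\in K_n(y)\text{ for all }n\}$. We call the family \emph{primitive} if two conditions hold:
almost surely, every symbol of $K_0$ occurs as $x_0$ for some $x\in X_y$; and for some $N$ and all $y$ in a set $\Gamma'$ of positive measure, every pair in $K_0\times K_N$ occurs as $(x_0,x_N)$ for some $x\in X_y$.

Let $\mathsf W_{m,n}$ be the set of words $x_m^{n-1}$ with $x\in X_y$, and let $p_{m,n}=\sum_{w\in\mathsf W_{m,n}}e^{\phi(w)}$. The \emph{pressure} of the family is the almost sure limit
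$P=\lim\frac1n\log p_{0,n}$. A \emph{measure on the family} is an invariant measure $\mu$ on $Y\times X$ with marginal $\eta$ and $\mu_y(X_y)=1$. For such a measure we put
$\FF(\mu)=h(\mu)-h(\eta)+\int\phi\,d\mu$. The proof below adapts Bowen's argument \cite{Bowen} to an induced system. Uniqueness within a transition class was obtained by a different method in \cite{AAY}.

\begin{lem}\label{lem:unique}
If $\phi$ is Bowen, every measure on a primitive family satisfies $\FF(\mu)\le P$, and at most one satisfies $\FF(\mu)=P$.
\end{lem}

\begin{proof}
Let $\gamma_n$ be the probability on $\mathsf W_{0,n}$ with weights $e^{\phi(w)}/p_{0,n}$, and put
$$
b_n(y)=H_{\mu_y}(x_0^{n-1})+\int\phi(x_0^{n-1})\,d\mu_y .
$$
This sequence is subadditive, and $b_n/n\to\FF(\mu)$ a.e. The Kullback--Leibler divergence from $\gamma_n$ of the law of $x_0^{n-1}$ under $\mu_y$ is
$\KL_n(y)=\log p_{0,n}-b_n(y)$. It is non-negative, so $\FF(\mu)\le P$.

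Call $t$ \emph{good} if $\sigma^ty\in\Gamma'$. Write $\asymp$ for equality up to a factor that is bounded above and below in terms of $|A|$, $N$, $V$ and $\|\phi\|_\infty$.
Let $t\ge0$ be good and $n>t+N$. Any $u\in\mathsf W_{0,t}$ and $w\in\mathsf W_{t+N,n}$ can be joined to form a word $uu'w\in\mathsf W_{0,n}$. By \eqref{eq:add},
\begin{equation}\label{eq:join}
\sum_{u'}e^{\phi(uu'w)}\asymp e^{\phi(u)+\phi(w)} .
\end{equation}
Summing gives $p_{0,n}\asymp p_{0,t}\,p_{t+N,n}\asymp p_{0,t}\,p_{t,n}$. The relation $p_{0,n}\asymp p_{0,t}\,p_{t,n}$ is immediate when $t\le n\le t+N$.

For $y\in\Gamma'$, let $0=t_0<t_1<\cdots$ be the good times. For a suitable constant $C$, the sequence $\log p_{0,t_k}-C$ is superadditive over the map induced on $\Gamma'$, while $b_{t_k}$ is subadditive.
Both are integrable by Kac's lemma, and $t_k/k\to1/\eta(\Gamma')$. Kingman's theorem now gives
$$
\int_{\Gamma'}(\log p_{0,t_k}-C)\,d\eta\le kP,\qquad\int_{\Gamma'}b_{t_k}\,d\eta\ge k\FF(\mu).
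$$
Suppose that $\FF(\mu)=P$. Then $\int_{\Gamma'}\KL_{t_k}d\eta$ is bounded in $k$. By Fatou's lemma, $\liminf_k\KL_{t_k}(y)<\infty$ for a.e.\ $y\in\Gamma'$.

Fix such a $y$, and let $\gamma$ be a measure on $X^+$ obtained as a subsequential limit of the $\gamma_n$. It is chosen without reference to $\mu$.
By \eqref{eq:join}, for good $t$, for $u\in\mathsf W_{0,t}$ and for every event $H$ that depends on the coordinates in $[t+N,n)$, we have $\gamma_n([u]\cap H)\asymp\gamma_t[u]\,\gamma_n(H)$. Therefore
\begin{equation}\label{eq:quasi}
\gamma([u]\cap H)\asymp\gamma_t[u]\,\gamma(H)
\end{equation}
for every Borel set $H$ that depends only on $x_{t+N}^\infty$. In particular, $\gamma[u]\asymp\gamma_t[u]$.
So the divergences of the finite marginals of $\mu_y$ from those of $\gamma$ are bounded along a subsequence. They are non-decreasing, hence bounded, and it follows that $\mu_y\ll\gamma$ on $X^+$.
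If $H$ is a tail event, \eqref{eq:quasi} holds for every good $t$. Hence $\gamma(H'\cap H)\asymp\gamma(H')\gamma(H)$ for all Borel sets $H'$. Taking $H'$ to be the complement of $H$ shows that $\gamma(H)\in\{0,1\}$.

Now suppose that also $\FF(\mu')=P$. Let $g(y,x)$ be the product of the indicator of a measurable subset of $Y$ and that of a cylinder in $X^+$, and let $g^*$ be the upper limit of its forward ergodic averages.
Since $g^*(y,\cdot)$ is tail measurable, $\int g^*d\mu_y=\int g^*d\mu'_y$ for a.e.\ $y\in\Gamma'$. The two sides are invariant functions of $y$, so they are almost everywhere equal to $\int g\,d\mu$ and
$\int g\,d\mu'$ respectively. Hence $\mu=\mu'$.
\end{proof}

By Lemma \ref{lem:normal}, $(z,K)\mapsto K_0$ is a primitive family over each $(Y,\nu_i)$. The measures on this family correspond to the lifts $\mu$ with $\bar\pi_*\mu=\nu_i$, with the same value of $\FF$.
Its pressure $P_i$ is at most $r$, by Lemma \ref{lem:top}. So Lemma \ref{lem:unique} shows that at most one relative equilibrium state $\mu^i$ lies over $\nu_i$, and that $P_i=r$ if there is one.
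Let $\mathcal I$ be the set of $i$ for which $\mu^i$ exists. Each $\mu^i$ is ergodic, since almost every one of its ergodic components is also a relative equilibrium state over $\nu_i$.
Disintegrating first over $Y$ and then over $Z$, and using Lemma \ref{lem:classes}, we obtain for every Bowen potential
\begin{equation}\label{eq:count}
\EE=\{\mu^i\colon i\in\mathcal I\},\qquad m(\mu^i)=m_i,\qquad m_i\,\mu^i_z=\sum_{K\colon(z,K)\in Y_i}\mu^i_{(z,K)} .
\end{equation}

Until the end of the proof of Theorem \ref{thm:main}, let $\phi\in\BB:=C^\beta(X^+)$. For $S\subset A$, put $[S]=\bigcup_{a\in S}[a]$, $Q_S=D_{\mathbf 1_{[S]}}$ and $\BB(S)=Q_S\BB$. Note that $\|Q_S\|\le1$.
For $y=(z,K)\in Y$, let $\bar\LL_y=Q_{K_1}\LL_zQ_{K_0}$. The next lemma is a version of the random Ruelle--Perron--Frobenius theorem \cite{Kifer,BG}. We prove it using the cones of \cite{AHQ}.

\begin{lem}\label{lem:RPF}
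For $\nu_i$-a.e.\ $y=(z,K)$ there are $\alpha_y>0$, a function $v_y\in\BB(K_0)$ that is positive on $[K_0]$, and a finite measure $\psi_y$ on $[K_0]$ with $\psi_y(v_y)=1$, such that the following hold.
Here $\alpha_y^{(n)}=\alpha_y\cdots\alpha_{\sigma^{n-1}y}$.
\begin{enumerate}
\item[(a)] $\bar\LL_yv_y=\alpha_yv_{\sigma y}$; both $\|v_y\|$ and $|\log\alpha_y|$ are uniformly bounded; and $\int\log\alpha_y\,d\nu_i=P_i$.
\item[(b)] For each $f\in\BB(K_0)$, $\|\bar\LL_y^{(n)}f/\alpha_y^{(n)}-\psi_y(f)v_{\sigma^ny}\|\to0$ exponentially fast.
\item[(c)] The measures $v_y\psi_y$ are the one-sided fibre measures of a lift $\mu$ with $\bar\pi_*\mu=\nu_i$ and $\FF(\mu)=P_i$.
\end{enumerate}
Consequently $\mathcal I=\{i\colon P_i=r\}$, and for $i\in\mathcal I$ the lift in {\rm(c)} is $\mu^i$.
\end{lem}

\begin{proof}
Choose $\tau>0$ so large that $\tau':=\beta(\tau+|\phi|_\beta)<\tau$, and define
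$$
\CC_\tau(S)=\{f\in\BB(S)\colon f\ge0,\ f(x')\le e^{\tau d_\beta(x,x')}f(x)\text{ whenever }x_0=x'_0\}.
$$
Each summand of $\bar\LL_y$ maps $\CC_\tau(K_0)$ into $\CC_{\tau'}(K_1)$. Adding large multiples of $\mathbf 1_{[S]}$ shows that $\CC_\tau(S)$ spans $\BB(S)$.
Any $f\in\CC_\tau(S)$ satisfies $\|f\|\le e^\tau\|f\|_\infty$, and $f\ge e^{-\tau}\|f\|_\infty$ on some cylinder $[a]$. Since each vertex of $K$ has a successor in $K$, for $f\in\CC_\tau(K_0)$ we get
\begin{equation}\label{eq:nonzero}
e^{-\tau-\|\phi\|_\infty}\|f\|_\infty\le\|\bar\LL_yf\|_\infty\le|A|e^{\|\phi\|_\infty}\|f\|_\infty .
\end{equation}
Below, $\preceq$ and $\Theta$ refer to the cones $\CC_\tau$. If $tg\preceq f\preceq sg$ with $g\in\CC_\tau(S)$, then
\begin{equation}\label{eq:norm}
\|f-tg\|\le e^\tau(s-t)\|g\|_\infty .
\end{equation}

Let $z\in\Gamma$ and $0\ne f\in\CC_\tau(K_0)$. By Lemma \ref{lem:normal}(b), some multiple $g$ of $\bar\LL_y^{(N)}f$ satisfies $1\le g\le R$ on $[K_N]$, where $R=|A|^Ne^{\tau+2N\|\phi\|_\infty}$.
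Also $g\in\CC_{\tau'}(K_N)$. Suppose that $x_0=x_0'\in K_N$, and put $d=d_\beta(x,x')$. Using $e^{\tau'd}-1\le(\tau'/\tau)(e^{\tau d}-1)$ and $1-e^{-\tau'd}\le e^{\tau d}-1$, we find
$$
(1-\tau'/\tau)(e^{\tau d}-1)\le e^{\tau d}g(x)-g(x')\le2R(e^{\tau d}-1).
$$
This says that $(1-\tau'/\tau)\mathbf 1_{[K_N]}\preceq g\preceq2R\mathbf 1_{[K_N]}$. So $\bar\LL_y^{(N)}\CC_\tau(K_0)$ has uniformly bounded diameter for $z\in\Gamma$.
Let $\delta_n(y)$ be the diameter of $\bar\LL_y^{(n)}\CC_\tau(K_0)$. By Theorem \ref{thm:Birk} and the ergodic theorem, $\delta_n(y)$ and $\delta_n(\sigma^{-n}y)$ tend to $0$ exponentially fast for a.e.\ $y$.

By \eqref{eq:norm}, the functions $\bar\LL^{(n)}_{\sigma^{-n}y}\mathbf 1$, normalized to have supremum $1$, form a Cauchy sequence in $\BB$. Let $v_y$ be the limit. Then $\bar\LL_yv_y=\alpha_yv_{\sigma y}$ with
$\alpha_y=\|\bar\LL_yv_y\|_\infty$, and \eqref{eq:nonzero} bounds $\log\alpha_y$. We have $v_y>0$ on $[K_0]$, because $z$ has visited $\Gamma$ in the distant past and every vertex of $K$ has a predecessor in $K$.
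It follows that $\alpha_y^{(n)}=\|\bar\LL_y^{(n)}v_y\|_\infty$ is comparable to $p_{0,n}$, uniformly in $n$. This proves (a).

For $0\ne f\in\CC_\tau(K_0)$ and large $n$, let $[t_n,s_n]$ be the smallest interval with
$$
t_nv_{\sigma^ny}\preceq\bar\LL_y^{(n)}f/\alpha_y^{(n)}\preceq s_nv_{\sigma^ny}.
$$
These intervals are nested, and $s_n/t_n\le e^{\delta_n(y)}$. They shrink to a point $\psi_y(f)$, and \eqref{eq:norm} gives (b) for this $f$. Since $\|v_{\sigma^ny}\|_\infty=1$, property (b) determines $\psi_y(f)$. So $\psi_y$ extends to a linear
functional on $\BB(K_0)$ that satisfies (b). It is non-negative on non-negative functions, so it is a finite measure. Property (b) also gives $\psi_y(v_y)=1$ and $\psi_{\sigma y}\circ\bar\LL_y=\alpha_y\psi_y$.

Put $\mu_y=v_y\psi_y$. These identities give $\sigma_*\mu_y=\mu_{\sigma y}$. For a word $w$ of length $n$, they also give
$$
\mu_y[w]=\psi_{\sigma^ny}\big(\bar\LL_y^{(n)}(\mathbf 1_{[w]}v_y)\big)/\alpha_y^{(n)}\le e^{\phi(w)}\psi_{\sigma^ny}(\mathbf 1)/\alpha_y^{(n)},
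$$
and show that $\mu_y[w]=0$ unless $w\in\mathsf W_{0,n}$. So the $\mu_y$ extend to a measure $\mu$ on the family. In the notation of Lemma \ref{lem:unique},
$b_n(y)\ge\log\alpha_y^{(n)}-\log\psi_{\sigma^ny}(\mathbf 1)$. Divide by $n$, and let $n\to\infty$ along times at which $\psi_{\sigma^ny}(\mathbf 1)$ is bounded.
This gives $\FF(\mu)\ge P_i$, and equality holds by Lemma \ref{lem:unique}.
\end{proof}

By Lemma \ref{lem:top}, Theorem \ref{thm:MET} applies with $\lambda_1=r$. For a given $z$, abbreviate $\LL_{m,n}=\LL_{\sigma^mz}^{(n-m)}$ and $\Pi_n=\Pi_{\sigma^nz}$, and fix $\lambda''\in(\lambda',r)$.
There are a constant $C$ and a set $\Gamma_1$ of positive measure such that, whenever $\sigma^mz\in\Gamma_1$ and $n\ge m$:
\begin{enumerate}
\item[(i)] $\|\Pi_m\|\le C$ and $\|\LL_{m,n}(I-\Pi_m)\|\le Ce^{(n-m)\lambda'}$;
\item[(ii)] $\|\LL_{m,n}f\|\ge C^{-1}e^{(n-m)\lambda''}\|f\|$ for $f\in E(\sigma^mz)$;
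\item[(iii)] for each $S\subset A$, every $g\in\Pi_m\BB(S)$ equals $\Pi_mf$ for some $f\in\BB(S)$ with $\|f\|\le C\|g\|$.
\end{enumerate}
To arrange (iii), restrict $\nu$ to a compact set of positive measure on which $\Pi_z$ is continuous and the ranks of the $\Pi_zQ_S$ are constant. Near a point of the support of the restricted measure,
$\Pi_z$ maps a fixed finite-dimensional subspace of $\BB(S)$ onto $\Pi_z\BB(S)$ with uniformly bounded inverse. Then (i) and (ii) hold on a subset of positive measure if $C$ is large.

If $W$ is closed, then $\LL_{m,n}\BB(W_m)\subset\BB(W_n)$. The following lemma shows that the Oseledets projection inherits this property.

\begin{lem}\label{lem:triang}
For a.e.\ $z$, every $W\in\mathcal W(z)$ and all $m\le n$, the operator $\LL_{m,n}$ maps $\Pi_m\BB(W_m)$ bijectively onto $\Pi_n\BB(W_n)$. Moreover, $\Pi_n\BB(W_n)\subset\BB(W_n)$.
\end{lem}

\begin{proof}
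Since $\LL_{m,n}\Pi_m=\Pi_n\LL_{m,n}$, the map sends $\Pi_m\BB(W_m)$ injectively into $\Pi_n\BB(W_n)$. So the measurable function $\sum_{W\in\mathcal W(z)}\dim\Pi_z\BB(W_0)$ does not decrease along orbits,
and is therefore almost everywhere constant. No summand can then increase, which proves the first assertion.

For the second, we may take $n=0$. Let $g\in\Pi_0\BB(W_0)$, and let $m<0$ satisfy $\sigma^mz\in\Gamma_1$. By the first assertion, (ii) and (iii), we can write $g=\LL_{m,0}\Pi_mf$ with $f\in\BB(W_m)$ and
$\|f\|\le C^2e^{-|m|\lambda''}\|g\|$. By (i),
$$
\|g-\LL_{m,0}f\|=\|\LL_{m,0}(I-\Pi_m)f\|\le C^3e^{-|m|(\lambda''-\lambda')}\|g\| .
$$
Now $\LL_{m,0}f$ lies in the closed subspace $\BB(W_0)$, and $m$ can be taken arbitrarily negative. Hence $g\in\BB(W_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lem:top}, it remains to prove \eqref{eq:trace}. Fix a typical $z$ and a chain as in Lemma \ref{lem:normal}(c). Call an operator $T$ \emph{triangular from time $m$ to time $n$}
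if $T\BB(W_m)\subset\BB(W_n)$ for every $W$ in the chain. For a block $S$, put $T^S=Q_{S_n}TQ_{S_m}$. When triangular operators are composed at matching times, $(TT')^S=T^S(T')^S$.

By Lemma \ref{lem:triang}, the operators $\LL_{m,n}$ and $\Pi_n$ are triangular, and so is
$$
J_n=\big(\LL_{0,n}|_{E(z)}\big)^{-1}\Pi_n ,
$$
from time $n$ to time $0$. Since $\Pi_0=J_n\LL_{0,n}$, we have $\Pi_0^S=J_n^S\LL_{0,n}^S$. Along the times $n$ with $\sigma^nz\in\Gamma_1$, Theorem \ref{thm:MET} gives $\|J_n\|\le e^{-nr+o(n)}$. Therefore
\begin{equation}\label{eq:kernel}
\limsup\tfrac1n\log\|\LL_{0,n}^Sf\|<r\quad\Longrightarrow\quad\Pi_0^Sf=0 .
\end{equation}

We now compute $\Pi_0^S$ for each block. The operator $\LL_{0,n}^S$ is a sum over paths that stay in $S$ from time $0$ to time $n$. If $S$ is not a component, there are no such paths for large $n$,
by Lemma \ref{lem:normal}(b). So $\Pi_0^S=0$. If $S=K$ is a component and $y=(z,K)\in Y_i$, then $\LL_{0,n}^K=\bar\LL_y^{(n)}$. When $P_i<r$, Lemma \ref{lem:RPF} and \eqref{eq:kernel} again give $\Pi_0^K=0$.

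Suppose that $P_i=r$. Then Lemma \ref{lem:RPF}(b) and \eqref{eq:kernel} show that $\Pi_0^K$ vanishes on $\ker\psi_y$. Taking diagonal blocks in the identity $(I-\Pi_0)\LL_{-n,0}=\LL_{-n,0}(I-\Pi_{-n})$, we get
$$
\alpha_{\sigma^{-n}y}^{(n)}\big(v_y-\Pi_0^Kv_y\big)=Q_{K_0}\LL_{-n,0}(I-\Pi_{-n})v_{\sigma^{-n}y}.
$$
When $\sigma^{-n}z\in\Gamma_1$, the right side has norm $O(e^{n\lambda'})$, whereas $\alpha_{\sigma^{-n}y}^{(n)}=e^{nr+o(n)}$. Hence $\Pi_0^Kv_y=v_y$. We conclude that $\Pi_0^Kg=\psi_y(g)v_y$ for all $g\in\BB$, and so
$$
\tr(\Pi_0^KD_f)=\psi_y(fv_y)=\int f\,d\mu^i_y .
$$

The projections $Q_{S_0}$ sum to the identity and commute with $D_f$, and $\Pi_z$ has finite rank. Therefore
$$
\tr(\Pi_zD_f)=\sum_S\tr(\Pi_0^SD_f)=\sum_{i\in\mathcal I}\ \sum_{K\colon(z,K)\in Y_i}\int f\,d\mu^i_{(z,K)} .
$$
By \eqref{eq:count}, this is \eqref{eq:trace}. Taking $f=\mathbf 1$ gives the dimension.
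\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bowen}]
Define a one-block map on the shift of finite type $X^k$ by sending $(a_1,\ldots,a_k)$ to $j$ if the $a_i$ are distinct elements of $\rho^{-1}(j)$, and to a new symbol otherwise.
The $\LL_j^{[k]}$ are the transfer operators of this map for the Bowen potential $\sum_l\phi(x^l)$. If $\nu$ is not carried by the image, then some word of positive $\nu$-measure has no preimage, and $\Lambda_k=-\infty$.
Otherwise Lemma \ref{lem:top} shows that $\Lambda_k$ is the maximum of
$$
\FF(\omega)=h(\omega)-h(\nu)+\sum_{l=1}^k\int\phi(x^l)\,d\omega
$$
over the lifts $\omega$ of $\nu$ to $X^k$. These are the invariant measures under which $x^1,\ldots,x^k$ have a common image, of law $\nu$, and are \emph{mutually separated}: their symbols are distinct at every time.
Entropy is subadditive in each fibre over $Z$. So if the coordinates are divided into groups, $\FF(\omega)$ is at most the sum of the values of $\FF$ on the corresponding marginals. In particular, $\Lambda_k\le kr$.

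Call a component $K$ over $z$ \emph{maximal} if $(z,K)\in Y_i$ for some $i\in\mathcal I$, and in that case write $\mu_{z,K}=\mu^i_{(z,K)}$. By \eqref{eq:count}, there are $M$ maximal components.
If $k\le M$, let $\omega_z$ be the average of $\mu_{z,K^1}\times\cdots\times\mu_{z,K^k}$ over all ordered $k$-tuples of distinct maximal components. Components are disjoint, so $\omega=\int\omega_z\,d\nu$ is a lift to $X^k$.
Concavity of entropy in each fibre gives $\FF(\omega)\ge kr$.

Now suppose that $k>M$ and $\Lambda_k=kr$, and choose an ergodic lift $\omega$ with $\FF(\omega)=kr$. By subadditivity, each of its one-coordinate marginals belongs to $\EE$. So almost surely each $x^l$ lies in a maximal component.
By the pigeonhole principle and ergodicity, there are two coordinates, say $x^1$ and $x^2$, that almost surely lie in the same component. Let $\omega'$ be their joint law and let $\mu^i$ be the law of $x^1$.
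Then $\FF(\omega')\ge kr-(k-2)r=2r$, and $\omega'$ is a measure on the family $K_0\times K_0$ in $X^2$ over $(Y,\nu_i)$. This family is primitive and has pressure $2P_i=2r$.
The measure $\int\mu^i_y\times\mu^i_y\,d\nu_i(y)$ also has $\FF=2r$, so it equals $\omega'$ by Lemma \ref{lem:unique}. But it gives positive mass to $\{x^1_0=x^2_0\}$, which contradicts mutual separation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We use a long-range Ising potential. Let $A=\{-1,1\}$, $u_n=\epsilon_n/(2n^2)$ and
$$
\phi(x)=\sum_{k\ge1}(u_k-u_{k+1})\,x_0x_k .
$$
Then $\var_n\phi\le2u_n$, which is summable and at most $\epsilon_n$. There is only one transition class, so $M=1$.

Let $g(x)=x_0$ and $x^+=111\cdots$. The ratio $\LL^ng(x^+)/\LL^n\mathbf 1(x^+)$ is the mean spin at site $0$ in the Ising model on $\{0,\ldots,n-1\}$ with coupling $u_k-u_{k+1}\ge0$ at distance $k$
and field $u_{n-l}\ge0$ at site $l$. By the Griffiths inequalities \cite{KS}, in a model with non-negative couplings and fields, the mean spins are non-decreasing in each coupling and each field.
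Discarding everything except the field at site $0$ shows that the ratio is at least $\tanh u_n$. Since $\LL^n\mathbf 1(x^+)\ge e^{-V}p_n=e^{nr+o(n)}$, both $\|\LL^n\mathbf 1\|_\infty$ and $\|\LL^ng\|_\infty$ have upper growth rate $r$.

Under $x\mapsto-x$, the function $\LL^n\mathbf 1$ is even and $\LL^ng$ is odd. Hence
$$
\|\LL^n(s\mathbf 1+tg)\|_\infty\ge\max\big(|s|\,\|\LL^n\mathbf 1\|_\infty,\,|t|\,\|\LL^ng\|_\infty\big).
$$
So every non-zero element of the span of $\mathbf 1$ and $g$ has upper growth rate at least $r$ in any norm that dominates a multiple of $\|\cdot\|_\infty$. Every subspace of codimension one contains such an element.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lc}]
Since $\phi$ depends only on $x_0$, the operator $\LL_z^{(n)}R_n$ has its range in $\mathsf{LC}$. Let $g\in E(z)$, and write $g=\LL_{-n,0}g_n$ with $g_n\in E(\sigma^{-n}z)$.
By \eqref{eq:ic}, the distance from $g$ to $\mathsf{LC}$ is at most a constant times $\beta^np_n(\sigma^{-n}z)\|g_n\|$. Choose $\epsilon>0$ with $\beta e^{2\epsilon}<1$. For some $C$, there is a set of positive measure on which, for all $n$,
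we have $p_n\le Ce^{n(r+\epsilon)}$ and $\LL^{(n)}$ expands vectors in $E$ by at least $C^{-1}e^{n(r-\epsilon)}$. Letting $\sigma^{-n}z$ return to this set shows that $g\in\mathsf{LC}$. So $\chi_1=\cdots=\chi_M=r$ by Theorem \ref{thm:main}.

Identify $\bigwedge^k\mathsf{LC}$ with the antisymmetric functions of $(x^1_0,\ldots,x^k_0)$. Such a function vanishes when two of its arguments coincide, so $\bigwedge^k\LL_j$ is a restriction of $\LL_j^{[k]}$.
Hence $\chi_1+\cdots+\chi_k\le\Lambda_k$. Now take $k=M+1$ and apply Theorem \ref{thm:bowen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bern}]
Let $\mu=\mu^i$, and use the notation of Lemma \ref{lem:RPF}. Let $1\le k<n$ and $u\in\mathsf W_{0,n-k}$. Because $\psi_{\sigma y}\circ\bar\LL_y=\alpha_y\psi_y$, the conditional $\mu_y$-probability of $[u]$, given that $\sigma^nx=x'$ in $X^+$, is
$$
\frac{\bar\LL_y^{(n)}(\mathbf 1_{[u]}v_y)(x')}{\bar\LL_y^{(n)}v_y(x')} .
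$$
Both $\bar\LL_y^{(n-k)}(\mathbf 1_{[u]}v_y)$ and $\bar\LL_y^{(n-k)}v_y$ are non-zero elements of $\CC_\tau(K_{n-k})$. So, as $x'$ varies in $[K_n]$, this ratio changes by a factor of at most $\exp\delta_k(\sigma^{n-k}y)$.
This bounds the total variation distance between the conditional and unconditional laws of $x_0^{n-k-1}$. The mean $\bar d$-distance in Theorem \ref{thm:Th} is therefore at most
$$
\frac kn+\int\min(1,e^{\delta_k}-1)\,d\nu_i .
$$
Let $n\to\infty$ and then $k\to\infty$. The pair $(z_0,K_0)$ is a finite generator for $Y$, so Theorem \ref{thm:Th} shows that $\mu$ is the product of $(Y,\nu_i)$ with a Bernoulli shift. This is the first assertion.

For the second, factor $\pi=\pi_2\circ\pi_1$ as in \cite{YooFactor}, where $\pi_1\colon X\to\tilde Y$ has class degree one and $\pi_2$ is finite-to-one. It is shown there that $\nu$ has a unique lift $\tilde\nu$ to $\tilde Y$,
that $\tilde\nu$ is fully supported, and that it is the image of a H\"older equilibrium state on the minimal right-resolving cover of $\tilde Y$. Since $\tilde Y$ is mixing, so is this cover. So that equilibrium state is Bernoulli \cite{BowenBook},
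and by Ornstein's theorem so is its factor $\tilde\nu$. Now $\mu$ is a relative equilibrium state for $\pi_1$ over $\tilde\nu$, and a typical fibre of $\pi_1$ is a single transition class.
Apply the first assertion to $\pi_1$, composed with a power of the shift. It shows that $\mu$ is the product of $\tilde\nu$ with a Bernoulli shift, and hence is Bernoulli.
\end{proof}

\end{document}
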